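\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title{Determination of a Planar Obstacle with Several Components\\ from Finitely Many Backscattering Directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a smooth sound-soft obstacle in the plane from the modulus of its backscattering amplitude, measured in finitely many directions on an interval of wave numbers. The obstacle may have any number of components, and these need not be convex or analytic. We prove three theorems: (1) two directions whose angle is an irrational multiple of $\pi$ determine the number $m$ of components; (2) the polarization tensors of order at most $5m-3$ determine the conformal type of the exterior domain; (3) $15m-9$ directions determine the obstacle up to translation among all smooth obstacles. Almost every choice of directions works, and so does every arithmetic progression whose step is an irrational multiple of $\pi$. If the phase is also measured, the position is determined as well.
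\end{abstract}

\section{Introduction}

In a backscattering experiment the transmitter and the receiver are at the same place. We ask whether finitely many such places suffice to identify an obstacle. By an \emph{obstacle} we mean a nonempty finite union $O\subset\R^2$ of disjoint closed Jordan domains with $C^\infty$ boundaries. Put $\Gamma=\partial O$ and $\Omega=\R^2\setminus O$. For a wave number $k>0$ and a direction $\omega\in S^1$, the scattered wave solves
\begin{align}
\Delta u^s+k^2u^s&=0 &&\text{in }\Omega,\\
u^s&=-e^{ik\omega\cdot x} &&\text{on }\Gamma,\\
\partial_ru^s-iku^s&=o(r^{-1/2}) &&\text{as }r=|x|\to\infty .
\end{align}
Then $u^s(r\theta)=e^{ikr}r^{-1/2}\big(u_\infty(\theta,\omega,k)+O(1/r)\big)$, and the backscattering amplitude is
\[
A(k,\omega):=u_\infty(-\omega,\omega,k).
\]
Up to a constant, $|A|^2$ is the monostatic cross section. The task is to find $O$ from $A$, or from $|A|$, on $I\times\Theta$, where $I\subset(0,\infty)$ is an open interval and $\Theta$ is a \emph{finite} set of directions. Both the data and the unknown consist of finitely many functions of one variable.

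Schiffer's uniqueness argument (see \cite{CK}) starts from the whole far-field pattern of a scattered wave, so it does not apply to these data. Results on backscattering rely mostly on high-frequency asymptotics. Majda \cite{Ma} recovered the convex hull in this way, and Li, Liu and Shi \cite{LLS} proved uniqueness for convex obstacles. Both use a continuum of directions. Reconstruction from backscattering data was studied in \cite{KR}, and without phase in \cite{Sh}.

For finitely many directions, the closest result is that of Christiansen \cite{Ch}. For certain classes of obstacles she recovered the Taylor series of the boundary at a point from one or two directions, which determines certain analytic obstacles. Li and Liu \cite{LL} gave a reconstruction scheme for polyhedra. Ji and Liu \cite{JL} gave a sampling method, with approximate uniqueness results based on the weak scattering and Kirchhoff approximations. A specular reflection probes only an infinitesimal piece of the boundary, so it does not give the shape of a merely smooth component, still less that of a hidden one. We also note that one plane wave at one frequency, observed in all directions, need not determine an obstacle with two components \cite{Non}.

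We prove that finitely many backscattering directions determine every obstacle, with a number of directions that is linear in the number of components.

The proof works at low frequency. There the amplitude has an expansion in $k$ and $\log k$ (see \cite{CD} and its references), and the logarithm may be treated as an independent variable $L$. Taking $L$ of size $k^{-2l}$ isolates the multipoles of order near $l$. This yields the scattering phase, and hence the number of components. It also yields certain sums of entries on the first few diagonals of the Cholesky factor of the matrix of polarization tensors. The sums leave a periodic ambiguity along each diagonal, which we exclude by a growth estimate for orthogonal harmonic polynomials.

In this way finitely many directions give finitely many polarization tensors. The main point is that these already fix the conformal type of $\Omega$. We prove this by transferring meromorphic functions between the Schottky doubles of two exterior domains. The idea of identifying a Riemann surface through its algebra of functions is familiar from Belishev's work on the Calder\'on problem \cite{Be}. What remains unknown is one conformal map, and its Laurent coefficients enter the data in a triangular way. For simply connected inclusions, triangular relations between polarization tensors and the Riemann map were found in \cite{KLL}; see also \cite{CKL}. Several cavities were reconstructed from polarization tensors in \cite{MR}.

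The argument is specific to the plane and is given only for the Dirichlet condition. It provides no stability estimate. We do not know whether the number of directions has to grow with the number of components.

Section 2 fixes notation and Section 3 states the theorems. The low-frequency expansions are derived in Section 4. Section 5 counts the components, Section 6 recovers the conformal type, and Section 7 proves uniqueness. The growth estimate is proved in the Appendix.

\medskip
The following conventions are in force.
\begin{enumerate}
\item A tilde marks objects attached to a second obstacle $\tilde O$.
\item The dot product and the pairing $\langle\cdot,\cdot\rangle$ of $H^{-1/2}(\Gamma)$ with $H^{1/2}(\Gamma)$ are bilinear.
\item We write $z=x_1+ix_2$, $\omega=(\cos\varphi,\sin\varphi)$ and $v_j=(\cos j\varphi,\sin j\varphi)$.
\item A real $2\times2$ matrix $B$ acts on $\R^2=\C$ by $Ba=B^+a+B^-\bar a$, with $B^\pm\in\C$. Thus $(B^T)^-=B^-$ and
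\begin{equation}\label{pm}
v_j\cdot Bv_{j'}=\re\big(B^+e^{-i(j-j')\varphi}+B^-e^{-i(j+j')\varphi}\big).
\end{equation}
\item $[F]_n$ is the coefficient of $e^{in\varphi}$ in a trigonometric polynomial $F$.
\end{enumerate}

\section{Preliminaries}

Translating $O$ by $d$ multiplies $A$ by $e^{2ik\omega\cdot d}$. Dilating it rescales $k$ and multiplies $A$ by a constant. Call $O$ \emph{normalized} if it lies in $\{|x|\le1/2\}$ and its equilibrium measure has barycenter $0$. Two obstacles with equal cross sections can be normalized by two translations and one common dilation.

Let $O\subset\{|x|\le 1/2\}$, and let $\rho<1$ be its logarithmic capacity. Put
\[
p_0=1,\qquad p_j=(\re z^j,\im z^j)\quad(j\ge1).
\]
Let $S_0:H^{-1/2}(\Gamma)\to H^{1/2}(\Gamma)$ have kernel $-\log|x-y|$. This kernel is $2\pi$ times the Green function of the unit disc plus $\sum_{j\ge1}p_j(x)\cdot p_j(y)/j$, so $S_0$ is coercive. Moreover $\langle S_0^{-1}1,1\rangle=1/V$, where $V=-\log\rho$.

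The components of the $p_j$ are linearly independent on $\Gamma$. Hence the block matrix
\[
G_{jj'}=\langle S_0^{-1}p_j,\,p_{j'}^T\rangle,\qquad j,j'\ge0,
\]
has positive definite finite sections. Write $G=\Lambda D\Lambda^T$, where $\Lambda$ is block lower triangular with identity diagonal blocks and $D=\mathrm{diag}(D_j)$, $D_j>0$. Put $\Pi=\Lambda^{-1}$.

For $l\ge1$ split the indices into $j<l$ and $j\ge l$, and set
\[
R^l=G_{\ge,<}\,G_{<,<}^{-1},\qquad N^l=G_{\ge,\ge}-G_{\ge,<}\,G_{<,<}^{-1}\,G_{<,\ge}.
\]
In terms of the factorization,
\begin{equation}\label{chol}
R^l_{jj'}=\sum_{r=j'}^{l-1}\Lambda_{jr}\Pi_{rj'},\qquad
N^l_{jj'}=\sum_{r=l}^{\min(j,j')}\Lambda_{jr}D_r\Lambda_{j'r}^T .
\end{equation}
The blocks $M_{jj'}:=N^1_{jj'}$, $j,j'\ge1$, are the \emph{polarization tensors} of $O$. Their meaning is recalled in Lemma \ref{ext}. We shall also need the numbers
\begin{equation}\label{T}
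T_{l,s}=\sum_{\substack{j+j'=2l+s\\ j,j'\ge l}}\frac{(N^l_{jj'})^-}{j!\,j'!},\qquad l\ge1,\ s\ge0 .
\end{equation}

Next we specify the sets of directions. For $l\ge1$ and $s\ge0$ let
\[
\mathcal F_{l,s}=\{n,\ n+2l,\ n-2l:\ |n|\le s,\ n\equiv s \bmod 2\}.
\]
This set has at most $3(s+1)$ elements, whatever $l$ is.

\begin{definition}
A set $\Theta\subset S^1$ is admissible of order $b$ if, for all $l\ge1$ and $0\le s\le b$, no nonzero trigonometric polynomial with frequencies in $\mathcal F_{l,s}$ vanishes on $\Theta$.
\end{definition}

\begin{lem}\label{adm}
If $\vartheta/\pi$ is irrational, the directions with angles $\varphi_0+r\vartheta$, $1\le r\le 3(b+1)$, form an admissible set of order $b$. So does almost every $3(b+1)$-tuple of directions. Every finite admissible set contains two directions whose angle is an irrational multiple of $\pi$.
\end{lem}

\begin{proof}
The numbers $e^{in\vartheta}$, $n\in\mathbb Z$, are distinct, so the first claim follows from Vandermonde's determinant. Consequently, for each $(l,s)$ the tuples that fail lie in the zero set of a nonzero analytic function. This gives the second claim. If all angles between elements of a finite set $\Theta$ are rational multiples of $\pi$, then some function $\sin^2 l(\varphi-\varphi_0)$ vanishes on $\Theta$, and its frequencies lie in $\mathcal F_{l,0}$.
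\end{proof}

\section{Statement of the main results}

In this section $I\subset(0,\infty)$ is any nonempty open interval.

\subsection{Recovering the number of components}

\begin{thm}\label{thm1}
Let the angle between $\omega_1$ and $\omega_2$ be an irrational multiple of $\pi$. If $|A|=|\tilde A|$ on $I\times\{\omega_1,\omega_2\}$, then $O$ and $\tilde O$ have the same area, the same perimeter and the same number of components.
\end{thm}

\subsection{Recovering the conformal type from finitely many polarization tensors}

\begin{thm}\label{thm2}
Let $O,\tilde O\subset\{|x|\le1/2\}$ be obstacles with $m$ components each. If $M_{jj'}=\tilde M_{jj'}$ for $1\le j,j'\le5m-3$, then there is a conformal map $\Psi$ of $\Omega$ onto $\tilde\Omega$ with $\Psi(z)=z+O(1/z)$ at infinity.
\end{thm}

\subsection{Recovering the obstacle from finitely many directions}

\begin{thm}\label{thm3}
Let $O$ be an obstacle with $m$ components, and let $\Theta$ be a finite admissible set of order $5m-4$. Let $\tilde O$ be any obstacle. If $|A|=|\tilde A|$ on $I\times\Theta$, then $\tilde O$ is a translate of $O$. If $A=\tilde A$ on $I\times\Theta$, then $\tilde O=O$.
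\end{thm}

By Lemma \ref{adm}, $15m-9$ directions suffice, and they may lie in an arbitrarily short arc. By Theorem \ref{thm1}, two of them already tell the observer how many to use.

\begin{rmk}
Some condition on $\Theta$ is necessary. For $n\ge3$ and small $\epsilon>0$, the obstacle $r\le1+\epsilon(\cos n\varphi+\sin2n\varphi)$ is not a translate of its mirror image in the $x_1$-axis. By symmetry, the two have the same amplitude in all $n$ directions $\varphi\in(2\pi/n)\mathbb Z$.
\end{rmk}

\section{Low-frequency expansions of the backscattering amplitude}

All obstacles in this section are normalized. The series for the Hankel function gives
\[
\frac{i\pi}{2}H^{(1)}_0(kr)=L(k)J_0(kr)-J_0(kr)\log r+\mathcal E(k^2r^2),\qquad
L(k)=-\log\frac k2-\gamma_E+\frac{i\pi}2 .
\]
Here $\gamma_E$ is Euler's constant, and $\mathcal E$ is entire with real coefficients and $\mathcal E(0)=0$. With $r=|x-y|$, let $J(k)$ have kernel $J_0(kr)$, and let $S(k)$ have kernel $-J_0(kr)\log r+\mathcal E(k^2r^2)$. Both are entire functions of $k^2$ with values in the bounded operators $H^{-1/2}(\Gamma)\to H^{1/2}(\Gamma)$, and $S(0)=S_0$. Define
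\begin{equation}\label{f}
f(k,L,\omega)=\big\langle (S(k)+LJ(k))^{-1}e,\ e\big\rangle,\qquad e=e^{ik\omega\cdot x}.
\end{equation}

For $\re L\ge0$ the operator $S_0+LJ(0)$ is uniformly coercive. Its inverse is rational in $L$, because $J(0)$ has rank one. By the Neumann series, $f$ is holomorphic in $k$ and uniformly bounded for
\begin{equation}\label{dom}
\re L\ge0,\qquad |k|\le c(1+|L|)^{-1/2},
\end{equation}
and its Taylor coefficients in $k$ are rational in $L$. The first of them is $1/(L+V)$. Writing $u^s$ as a single layer potential gives, for small $k>0$,
\begin{equation}\label{A}
A(k,\omega)=-e^{i\pi/4}\sqrt{\pi/2k}\ f(k,L(k),\omega).
\end{equation}

We shall use the addition formulas in the form
\begin{equation}\label{add}
J_0(k|x-y|)=\sum_{j\ge0}\kappa_j^2\,q_j(x)\cdot q_j(y),\qquad e=\sum_{j\ge0}\kappa_j\,\ve_j\cdot q_j .
\end{equation}
Here $q_j=j!\,(2/k|x|)^jJ_j(k|x|)\,p_j$, $\kappa_0=\ve_0=1$, and
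\[
\kappa_j=\sqrt2\,\frac{(k/2)^j}{j!},\qquad \ve_j=\sqrt2\,i^jv_j\qquad(j\ge1).
\]
The $q_j$ are entire in $k^2$ and equal $p_j$ at $k=0$. They are bounded in $H^{1/2}(\Gamma)$ uniformly in $j$ and $|k|\le1$. By (\ref{add}), $J(k)\ge0$ for real $k$. So for small real $k$ the function $f$ is defined and analytic for all $L>0$.

Given two obstacles, put
\[
g(k,\omega)=\frac{\tilde f(k,1,\omega)}{f(k,1,\omega)}=\sum_{r\ge0}g_r(\omega)k^r .
\]
Since $f$ and $\tilde f$ are power series in $k^2$ and $k\omega$, the function $g_r$ is a trigonometric polynomial whose frequencies satisfy $|n|\le r$ and $n\equiv r \bmod 2$.

\begin{lem}\label{cont}
Suppose that $|A(\cdot,\omega)|=|\tilde A(\cdot,\omega)|$ on $I$ for some $\omega$. Then $g_0=1$ and, for this $\omega$,
\[
\tilde f(k,L,\omega)=g(k,\omega)f(k,L,\omega)\qquad\text{for all small $k>0$ and all $L>0$.}
\]
\end{lem}

\begin{proof}
We omit $\omega$. The amplitude is real analytic in $k>0$, so $|A|=|\tilde A|$ for all $k>0$. For real $k$ we have $\overline{f(k,L)}=f(-k,\bar L)$, and $\overline{L(k)}=L(k)-i\pi$. By (\ref{A}), the function
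\[
W(k,L)=\tilde f(k,L)\tilde f(-k,L-i\pi)-f(k,L)f(-k,L-i\pi)
\]
vanishes at $L=L(k)$ for small $k>0$.

Suppose that $W_n(L)k^n$ is the first nonzero term of its Taylor series. Cauchy's estimates on (\ref{dom}) give $W_n(L(k))=O(k|\log k|^{(n+1)/2})$. This is impossible for a nonzero rational function, since $|L(k)|\sim|\log k|$. Hence $W=0$.

The quotient $Q=\tilde f/f$ is a power series in $k$ with coefficients rational in $L$, and $Q(k,L)Q(-k,L-i\pi)=1$. Applying this twice gives $Q(k,L)=Q(k,L-2i\pi)$. A periodic rational function is constant, so $Q=g$. In particular $g_0=(L+V)/(L+\tilde V)$ is constant, and therefore equals $1$. The identity now holds for small $k$ and $L$ near $1$. It extends to all $L>0$ by analyticity in $L$.
\end{proof}

We are now free to let $L$ grow like a negative power of $k$. For $l\ge1$ and $\sigma>0$ define
\[
F_l(k,\sigma,\omega)=L\,f(k,L,\omega)\quad\text{at}\quad L=\sigma/\kappa_l^2 .
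\]

\begin{lem}\label{scale}
For fixed $l$ and $\sigma$, the function $F_l$ extends holomorphically to $k=0$. Write $F_l=\sum_{s\ge0}F_{l,s}(\sigma,\omega)k^s$. Then $F_{l,s}$ is a trigonometric polynomial with frequencies in $\mathcal F_{l,s}$. As $\sigma\to0$,
\begin{align}
F_{l,0}&=(-1)^{l-1}+2(-1)^l\sigma\,v_l\cdot D_lv_l+o(\sigma),\label{c0}\\
[F_{l,s}]_{-s}&\to2\Big(\frac i2\Big)^s\sum_{j=l-s}^{l-1}\frac{(-1)^jj!}{(j+s)!}\,(R^l_{j+s,j})^+\qquad(l>s\ge1),\label{c1}\\
\sigma^{-1}[F_{l,s}]_{-2l-s}&\to(-1)^l\Big(\frac i2\Big)^s(l!)^2\,T_{l,s}\qquad(l\ge1,\ s\ge0).\label{c2}
\end{align}
\end{lem}

\begin{proof}
Put $r_j=\kappa_j/\kappa_l$ and $\nu=L\kappa_l(S(k)+LJ(k))^{-1}e$. Write $q_j(\nu)=\langle\nu,q_j\rangle$. By (\ref{add}),
\[
S(k)\nu=\sigma\sum_jr_j\big(\ve_j-r_jq_j(\nu)\big)\cdot q_j,\qquad F_l=\sum_jr_j\,\ve_j\cdot q_j(\nu).
\]
For $j<l$ introduce the unknowns $a_j=\sigma r_j(\ve_j-r_jq_j(\nu))$. Set
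\[
\beta_j=\ve_j/r_j\quad(j<l),\qquad\beta_j=\sigma r_j\ve_j\quad(j\ge l).
\]
Each $\beta_j$ is a monomial of degree $|j-l|$ in $k$. The equations become
\begin{equation}\label{sys}
\begin{aligned}
S(k)\nu+\sigma\sum_{j\ge l}r_j^2\,q_j(\nu)\cdot q_j-\sum_{j<l}a_j\cdot q_j&=\sum_{j\ge l}\beta_j\cdot q_j,\\
q_j(\nu)+\sigma^{-1}r_j^{-2}a_j&=\beta_j\qquad(j<l).
\end{aligned}
\end{equation}
Since $\sum_{j<l}\ve_j\cdot\ve_j=(-1)^{l-1}$, we also have
\[
F_l=(-1)^{l-1}+\sigma^{-1}\Big(\sum_{j\ge l}\beta_j\cdot q_j(\nu)-\sum_{j<l}\beta_j\cdot a_j\Big).
\]

The operator on the left of (\ref{sys}) is holomorphic in $k^2$. At $k=0$ it is
\[
(\nu,a)\longmapsto\Big(S_0\nu+\sigma p_l(\nu)\cdot p_l-\sum_{j<l}a_j\cdot p_j,\ \ (p_j(\nu))_{j<l}\Big).
\]
This is invertible for every $\sigma\ge0$, by coercivity and the independence of the $p_j$. Therefore
\begin{equation}\label{Z}
F_l=(-1)^{l-1}+\sigma^{-1}\sum_{j,j'}\beta_j\cdot Z_{jj'}(k^2,\sigma)\beta_{j'} .
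\end{equation}
The blocks $Z_{jj'}$ do not depend on $\omega$. They are holomorphic near $k=0$ and bounded there uniformly in $j,j'$. The matrix $Z(0,\sigma)$ is real and is continuous at $\sigma=0$.

In the limiting system at $\sigma=0$ we have $a=G_{<,<}^{-1}\beta_<-(R^l)^T\beta_\ge$ and $(p_j(\nu))_{j\ge l}=R^l\beta_<+N^l\beta_\ge$. Thus
\[
Z(0,0)=\begin{pmatrix}-G_{<,<}^{-1}&(R^l)^T\\ R^l&N^l\end{pmatrix}.
\]

The pair $(j,j')$ contributes to $F_{l,s}$ only if $s-|j-l|-|j'-l|$ is even and nonnegative. Its frequencies are $\pm(j-j')$ and $\pm(j+j')$, and these then lie in $\mathcal F_{l,s}$. For $s=0$ only $(l,l)$ contributes. Since $N^l_{ll}=D_l$, this gives (\ref{c0}).

Let $l>s\ge1$. Then $j+j'\ge2l-s>s$, so the frequency $-s$ requires $|j-j'|=s$. In that case $|j-l|+|j'-l|=s$, so $l$ lies between $j$ and $j'$, and only $Z(0,\sigma)$ enters. The pairs with both indices at least $l$ contribute $O(\sigma)$. The remaining pairs are $(j+s,j)$ and $(j,j+s)$ with $l-s\le j\le l-1$. By (\ref{pm}) they give (\ref{c1}).

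Finally, the frequency $-2l-s$ requires $j+j'=2l+s$. This forces $j,j'\ge l$, and again only $Z(0,\sigma)$ enters. Now (\ref{pm}) gives (\ref{c2}).
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We use two known facts. Let $\mathcal S(k)$ be the scattering matrix. The scattering phase $(2\pi i)^{-1}\log\det\mathcal S(k)$, with the branch that tends to $0$ as $k\to0$, is real analytic for $k>0$. By the Birman--Krein formula it determines the relative heat trace of the Dirichlet Laplacian $\Delta_\Omega$; see \cite{JK} and \cite[Section 1.2]{CD}. As $t\to0$, this trace satisfies \cite{MS,HZ}
\begin{equation}\label{heat}
\tr\big(e^{t\Delta_\Omega}\oplus0-e^{t\Delta}\big)=-\frac{|O|}{4\pi t}-\frac{|\Gamma|}{8\sqrt{\pi t}}-\frac m6+o(1).
\end{equation}
The constant term is $1/12\pi$ times the total curvature of $\Gamma$ as the boundary of $\Omega$, which is $-2\pi m$. It is therefore enough to prove that $\det\mathcal S=\det\tilde{\mathcal S}$ for small $k$. We normalize both obstacles and proceed in three steps.

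\medskip
Step 1. Fix a small $k>0$ and give the real space $H^{1/2}(\Gamma)$ the inner product $\langle S(k)^{-1}\cdot,\cdot\rangle$. Define $E$ on the $\ell^2$ sum $\R\oplus\R^2\oplus\R^2\oplus\cdots$ by $Ey=\sum\kappa_j\,y_j\cdot q_j$. The operator $K=E^*E$ has blocks $\kappa_j\kappa_{j'}\langle S(k)^{-1}q_j,q_{j'}^T\rangle$. It is nonnegative, of trace class, and analytic in $k$ near $0$.

Let $\lambda_0\ge\lambda_1\ge\cdots$ be its positive eigenvalues, with real orthonormal eigenvectors $y^{(n)}$. By (\ref{add}), $J(k)S(k)^{-1}=EE^*$, and $e$ lies in the closure of the complexified range of $E$. Hence
\begin{equation}\label{spec}
f(k,L,\omega)=\sum_n\frac{\lambda_n\,(\ve\cdot y^{(n)})^2}{1+L\lambda_n},\qquad \ve\cdot y:=\sum_j\ve_j\cdot y_j .
\end{equation}
The same computation with an arbitrary observation direction gives
\[
u_\infty(\theta,\omega,k)=-e^{i\pi/4}\sqrt{\pi/2k}\ \ \overline{\ve(\theta)}\cdot K(1+L(k)K)^{-1}\ve(\omega).
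\]
The kernel of $\mathcal S-1$ is $e^{i\pi/4}\sqrt{k/2\pi}\,u_\infty$, and the components of $\ve/\sqrt{2\pi}$ form an orthonormal basis of $L^2(S^1)$. So $\mathcal S(k)$ is unitarily equivalent to $1-i\pi K(1+L(k)K)^{-1}$. It remains to show that $K$ and $\tilde K$ have the same positive eigenvalues.

\medskip
Step 2. Fix $l\ge0$ and let $k\to0$. Constants may depend on $l$. We have $\|Ey\|\ge ck^l|y|$ if $y$ is supported in $j\le l$, and $\|Ey\|\le Ck^l|y|$ if $y$ is supported in $j\ge l$. By the min--max principle, $\lambda_0$ is comparable to $1$, and for $l\ge1$ both $\lambda_{2l-1}$ and $\lambda_{2l}$ are comparable to $k^{2l}$. We call these the eigenvalues of level $l$.

Let $y$ be a unit eigenvector with eigenvalue $\lambda$ of level $l$. From $\lambda y=E^*Ey$ we get $|y_j|\le C\kappa_j\lambda^{-1/2}$, so $\sum_{j>l}|y_j|=O(k)$. Also
\[
ck^{l-1}|y_{<l}|\le\|Ey_{<l}\|\le\|Ey\|+\|Ey_{\ge l}\|\le Ck^l .
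\]
Thus $|y_l|\to1$ and $\ve\cdot y=\ve_l\cdot y_l+O(k)$.

We claim that $-1/\lambda$ is a pole of (\ref{spec}) for $\omega_1$ or for $\omega_2$. This is clear for $l=0$. If $l\ge1$ and $\lambda$ is simple, it holds because $v_l(\omega_1)$ and $v_l(\omega_2)$ are linearly independent. If $\lambda$ is double, the sum of $(\ve\cdot y)^2$ over an orthonormal basis of the eigenspace is $2(-1)^l+O(k)$, which is not zero.

\medskip
Step 3. By Lemma \ref{cont}, the meromorphic functions $f(k,\cdot,\omega)$ and $\tilde f(k,\cdot,\omega)$ have the same poles for $\omega=\omega_1,\omega_2$. So, for small $k$, every eigenvalue of $K$ of level $l$ is an eigenvalue of $\tilde K$. By its size it has level $l$. The converse holds too. Since a level consists of at most two eigenvalues, the multiplicities also agree.

The sum of the eigenvalues of levels above $l$ is at most the trace of the compression of $K$ to $j>l$, which is $O(k^{2l+2})$. Hence $\tr K^r-\tr\tilde K^r=O(k^{2l+2})$ for all $r\ge1$ and all $l$. By analyticity, $\tr K^r=\tr\tilde K^r$ on a fixed neighborhood of $k=0$. So the positive eigenvalues agree, and (\ref{heat}) gives the theorem. \qed

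\section{Polarization tensors and the Schottky double}

\subsection{Harmonic functions vanishing on the obstacle}

\begin{lem}\label{ext}
Let $l\ge1$, and let $h=\sum_{j\ge l}\re(\bar a_jz^j)$ be a finite sum. There is a unique harmonic function $u$ in $\Omega$, vanishing continuously on $\Gamma$, such that $u=h+h_0+O(|z|^{-l})$ for some harmonic polynomial $h_0$ of degree less than $l$. For large $|z|$,
\begin{equation}\label{multi}
u=h+h_0-\sum_{j\ge l}\frac1j\re\Big(z^{-j}\sum_{j'\ge l}N^l_{jj'}a_{j'}\Big).
\end{equation}
\end{lem}

\begin{proof}
The logarithmic potential of a real density $\nu$ on $\Gamma$ has the expansion
\[
U^\nu=-\langle\nu,1\rangle\log|z|+\sum_{j\ge1}\frac1j\re\big(\langle\nu,z^j\rangle z^{-j}\big).
\]
Let $u$ be as stated. Consider the function equal to $h+h_0$ on $O$ and to $h+h_0-u$ on $\Omega$. It is continuous, harmonic off $\Gamma$, and $O(|z|^{-l})$. It is therefore a potential $U^\nu$, with
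\[
S_0\nu=h+h_0,\qquad\langle\nu,p_j\rangle=0\quad(j<l).
\]
Conversely, a solution of these equations gives such a function, $u=h+h_0-U^\nu$. The equations have a unique solution $(\nu,h_0)$, because $G_{<,<}$ is invertible. Eliminating $h_0$ gives $\langle\nu,p_j\rangle=\sum_{j'}N^l_{jj'}a_{j'}$ for $j\ge l$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Let $X$ be the Schottky double of $\Omega\cup\{\infty\}$; see \cite{SS}. It is a compact Riemann surface of genus $m-1$ with an antiholomorphic involution $\iota$. The fixed set of $\iota$ is $\Gamma$, and $\Omega\cup\{\infty\}$ is one of the two components of $X\setminus\Gamma$. Put $\infty'=\iota(\infty)$.

A meromorphic function or differential $\alpha$ is called \emph{real} if $\iota^*\alpha=\bar\alpha$. A real $\alpha$ has the same order at $\infty$ and $\infty'$. If $u$ is as in Lemma \ref{ext}, then by odd reflection $2i\,\partial u$ extends to a real meromorphic differential with no poles other than $\infty$ and $\infty'$.

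Let $\mathcal L$ be the space of meromorphic functions on $X$ that have poles of order at most $m$ at $\infty$ and $\infty'$, and no other poles. It has a basis of real functions. We use the following theorem of Saint-Donat and Fujita \cite{SD,Fu}.

\begin{quote}
On a compact Riemann surface of genus $\mathfrak g$, a complete linear system of degree at least $2\mathfrak g+2$ defines a projective embedding, and the ideal of the image is generated by quadrics.
\end{quote}
It applies to $\mathcal L$, whose degree is $2m$. Put $n=5m-3$, and note that $n\ge2m$.

\medskip
Step 1. We show that for every real $\psi\in\mathcal L$ there is a real $\tilde\psi\in\tilde{\mathcal L}$ with
\begin{equation}\label{jet}
\tilde\psi(z)=\psi(z)+O(z^{-n-1})\qquad(z\to\infty).
\end{equation}
We may assume that $\psi$ is not constant. Let $d$ be the order of its pole at $\infty$, so $1\le d\le m$.

The harmonic functions $\im\psi$ and $\im\psi^2$ vanish on $\Gamma$. They are of the form in Lemma \ref{ext} with $l=1$, for polynomials $h$ of degree at most $2m\le n$. Let $\tilde u_1,\tilde u_2$ be the functions on $\tilde\Omega$ given by the same two polynomials. Put $\alpha_1=2i\,\partial\tilde u_1$ and $\alpha_2=2i\,\partial\tilde u_2$. By (\ref{multi}) and the hypothesis,
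\[
\alpha_1=\big(\psi'+O(z^{-n-2})\big)dz,\qquad\alpha_2=\big(2\psi\psi'+O(z^{-n-2})\big)dz .
\]
So $\tilde\psi:=\alpha_2/(2\alpha_1)$ is a real meromorphic function on $\tilde X$ that satisfies (\ref{jet}). We must show that it has no poles other than $\infty$ and $\infty'$.

The real differential $\eta=d\tilde\psi-\alpha_1$ is $O(z^{-n-2})\,dz$. It therefore vanishes to order at least $n$ at both $\infty$ and $\infty'$. The differential $\alpha_1$ has two poles of order $d+1$, so the number of its zeros is
\[
2(m-1)-2+2(d+1)\le4m-2 .
\]
Poles of $\eta$ occur only at these zeros. At a zero of order $r$, the pole has order at most $r+1\le2r$. If $\eta\ne0$, the number of its zeros is thus at most
\[
2(m-1)-2+2(4m-2)=10m-8<2n ,
\]
a contradiction. Hence $d\tilde\psi=\alpha_1$, and $\tilde\psi\in\tilde{\mathcal L}$.

\medskip
Step 2. A real meromorphic function that vanishes at $\infty$ and has no poles off $\{\infty,\infty'\}$ has no poles at all, so it is zero. Consequently $\tilde\psi$ is uniquely determined by (\ref{jet}). Exchanging the two obstacles shows that $\psi\mapsto\tilde\psi$ is bijective. It extends to a complex linear isomorphism $\mathcal L\to\tilde{\mathcal L}$, which still satisfies (\ref{jet}).

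Take a real basis $\psi_0=1,\psi_1,\dots$ of $\mathcal L$. Suppose that a real quadratic form $Q$ satisfies $Q(\psi_0,\psi_1,\dots)=0$. Then $Q(\tilde\psi_0,\tilde\psi_1,\dots)$ is real, has no poles off $\{\infty,\infty'\}$, and is $O(z^{m-n-1})$. So it is zero. The converse holds by symmetry.

The two bases embed $X$ and $\tilde X$ in the same projective space. The images are invariant under complex conjugation and lie on the same real quadrics. By the theorem quoted above, they coincide. We obtain a biholomorphic map $\Psi:X\to\tilde X$ with
\[
\tilde\psi\circ\Psi=\psi\quad(\psi\in\mathcal L),\qquad\Psi\circ\iota=\tilde\iota\circ\Psi .
\]

\medskip
Step 3. The homogeneous coordinates of the image of $\infty$ are the coefficients of $z^m$ in the basis functions. By (\ref{jet}), $\Psi(\infty)=\infty$. Since $\Psi(\Gamma)=\tilde\Gamma$, it follows that $\Psi(\Omega)=\tilde\Omega$.

Write $\Psi(z)=cz+c_0+O(1/z)$. Because $\mathcal L$ defines an embedding, it contains functions with leading terms $z^m$ and $z^{m-1}$ at $\infty$. Applying $\tilde\psi\circ\Psi=\psi$ and (\ref{jet}) to them gives $c^m=c^{m-1}=1$, so $c=1$. The coefficient of $z^{m-1}$ in the first function then gives $mc_0=0$. \qed

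\section{Uniqueness from finitely many backscattering directions}

The last ingredient is the following estimate, which is proved in the Appendix.

\begin{lem}\label{growth}
For a normalized obstacle and fixed $s\ge1$, we have $\Pi_{j+s,j}=O(j^{s/2})$ as $j\to\infty$.
\end{lem}

\noindent\textbf{Proof of Theorem \ref{thm3}.} Assume that $|A|=|\tilde A|$ on $I\times\Theta$. We normalize both obstacles and show, in Steps 1--5, that they then coincide. Put $b=5m-4\ge1$. By Lemma \ref{adm} and Theorem \ref{thm1}, $\tilde O$ has $m$ components.

\medskip
Step 1. By Lemma \ref{cont}, $\tilde F_l=gF_l$ for $\omega\in\Theta$. Comparing coefficients of $k^s$ gives
\begin{equation}\label{main}
\tilde F_{l,s}-F_{l,s}=\sum_{r=1}^sg_rF_{l,s-r}.
\end{equation}
Both sides have frequencies in $\mathcal F_{l,s}$. By admissibility, (\ref{main}) holds for \emph{all} $\omega\in S^1$ whenever $l\ge1$, $0\le s\le b$ and $\sigma>0$.

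For $s=0$, formula (\ref{c0}) gives $\tilde D_l=D_l$, and hence $\tilde T_{l,0}=T_{l,0}$, for all $l\ge1$. We shall prove by induction on $s=1,\dots,b$ that
\begin{equation}\label{ind}
[g_s]_{-s}=0,\qquad\tilde T_{l,s}=T_{l,s},\qquad\tilde\Lambda_{l+s,l}=\Lambda_{l+s,l}\qquad\text{for all }l\ge1 .
\end{equation}

\medskip
Step 2. Assume (\ref{ind}) for all positive indices smaller than $s$, and put
\[
Y_j=\tilde\Lambda_{j+s,j}-\Lambda_{j+s,j},\qquad x_j=\frac{(-1)^jj!}{(j+s)!}\,Y_j^+\qquad(j\ge1).
\]
From $\Lambda\Pi=1$ we get, for $j\ge1$,
\[
\tilde\Pi_{j+r,j}=\Pi_{j+r,j}\quad(r<s),\qquad\tilde\Pi_{j+s,j}-\Pi_{j+s,j}=-Y_j .
\]
Lemma \ref{growth} therefore gives $x_j=O(j^{-s/2})$. Moreover, by (\ref{chol}),
\[
\tilde R^l_{j+s,j}-R^l_{j+s,j}=Y_j\qquad\text{for }l>s,\quad l-s\le j\le l-1 .
\]

Let $l>s$, and take the coefficient of $e^{-is\varphi}$ in (\ref{main}). The frequencies $n\pm2l$ of $F_{l,s-r}$ contribute to the right side only at frequencies of modulus at least $2l-s>s$. The other frequencies of $F_{l,s-r}$ are at least $-(s-r)$, so they reach $-s$ only through $[g_r]_{-r}$. This coefficient vanishes for $r<s$. Letting $\sigma\to0$ and using (\ref{c0}) and (\ref{c1}), we obtain
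\[
2\Big(\frac i2\Big)^s\sum_{j=l-s}^{l-1}x_j=(-1)^{l-1}[g_s]_{-s}\qquad(l>s).
\]
The left side tends to $0$ as $l\to\infty$, so $[g_s]_{-s}=0$. All the sums then vanish, and $x_{j+s}=x_j$ for $j\ge1$. A periodic sequence that tends to zero is zero. Hence $Y_j^+=0$ for all $j\ge1$.

\medskip
Step 3. Now let $l\ge1$, and take the coefficient of $e^{-i(2l+s)\varphi}$ in (\ref{main}). The right side contributes nothing, because $[g_r]_{-r}=0$ for $1\le r\le s$. By (\ref{c2}), $\tilde T_{l,s}=T_{l,s}$.

By (\ref{chol}) and the induction hypothesis, the only terms of (\ref{T}) that can differ for the two obstacles are those with $\{j,j'\}=\{l,l+s\}$. Thus
\[
0=\tilde T_{l,s}-T_{l,s}=\frac{2\,(Y_lD_l)^-}{l!\,(l+s)!}.
\]
Since $Y_l^+=0$ and $D_l$ is symmetric, $(Y_lD_l)^-=\frac12Y_l^-\tr D_l$. As $\tr D_l>0$, we conclude that $Y_l=0$. This proves (\ref{ind}).

\medskip
Step 4. By (\ref{chol}) with $l=1$ and by (\ref{ind}), we have $\tilde M_{jj'}=M_{jj'}$ for $1\le j,j'\le b+1=5m-3$. Theorem \ref{thm2} gives a conformal map $\Psi:\Omega\to\tilde\Omega$ with $\Psi(z)=z+O(1/z)$.

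\medskip
Step 5. Suppose that $\Psi$ is not the identity. Then
\[
\Psi(z)=z+\delta z^{-r}+O(z^{-r-1}),\qquad\delta\ne0,\quad r\ge1 .
\]
Write $r=2l-1+s$ with $l\ge1$ and $s\in\{0,1\}$. For $a\in\C$, let $\tilde u$ be the function of Lemma \ref{ext} on $\tilde\Omega$, for this $l$ and $h=\re(\bar az^l)$. The function $u=\tilde u\circ\Psi$ is harmonic in $\Omega$ and vanishes on $\Gamma$. At infinity,
\[
u=\tilde u+\re\big(l\delta\bar a\,z^{-l-s}\big)+O(|z|^{-l-s-1}).
\]
So $u$ is the function of Lemma \ref{ext} on $\Omega$, for the same $l$ and $h$. Comparing the terms of order $|z|^{-l-s}$ in (\ref{multi}) gives
\[
\tilde N^l_{l+s,l}\,a-N^l_{l+s,l}\,a=l(l+s)\,\delta\bar a .
\]
For $s\in\{0,1\}$, the number $T_{l,s}$ is a fixed positive multiple of $(N^l_{l+s,l})^-$. Since $\tilde T_{l,s}=T_{l,s}$, we get $\delta=0$, a contradiction. Hence $\Psi$ is the identity, and the normalized obstacles coincide.

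\medskip
Step 6. For the original obstacles we have shown that $\tilde O=O+d$ for some $d\in\R^2$. Then $\tilde A=e^{2ik\omega\cdot d}A$. By (\ref{A}) and analyticity, $A(\cdot,\omega)$ does not vanish identically on $I$. If $A=\tilde A$ on $I\times\Theta$, it follows that $\omega\cdot d=0$ for all $\omega\in\Theta$. By Lemma \ref{adm}, $\Theta$ contains two nonparallel directions, so $d=0$. \qed

\section{Appendix}

\subsection{Polynomial inequalities}

Let $\mathcal G$ be the Green function of $\Omega$ with pole at infinity, extended by zero to $O$. For a polynomial $P$ of degree at most $l$, the Bernstein--Walsh inequality states that
\begin{equation}\label{BW}
|P(z)|\le e^{l\mathcal G(z)}\sup_O|P| .
\end{equation}
Since $\Gamma$ is smooth, $\mathcal G(z)\le C\,\mathrm{dist}(z,O)$. So $|P|\le C\sup_O|P|$ within distance $2/l$ of $O$. By Cauchy's estimate, $|P'|\le Cl\sup_O|P|$ within distance $1/l$ of $O$. It follows that $|P|\ge\frac12\sup_O|P|$ on a subset of $O$ of area at least $c/l^2$. Hence
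\begin{equation}\label{Nik}
\sup_O|P|\le Cl\,\|P\|_{L^2(O)} .
\end{equation}

By Widom's theorem on Chebyshev polynomials for finitely many disjoint smooth Jordan curves \cite[Section 8]{Wi}, there are monic polynomials $t_l$ of degree $l$ with $\sup_O|t_l|\le C\rho^l$. Green's formula and the bound on derivatives give
\[
\int_O|t_l'|^2=\frac1{2i}\int_\Gamma\bar t_l\,t_l'\,dz\le Cl\rho^{2l}.
\]
Therefore
\begin{equation}\label{Cheb}
\|t_l\|_{H^1(O)}\le Cl^{1/2}\rho^l .
\end{equation}

\subsection{Proof of Lemma \ref{growth}}

Fix a unit vector $a\in\R^2=\C$ and put $a_j=\Pi_{lj}^Ta$. The harmonic polynomial
\[
h=\sum_{j\le l}a_j\cdot p_j=\re P,\qquad P=\bar az^l+\sum_{j<l}\bar a_jz^j,
\]
is orthogonal to all harmonic polynomials of lower degree for the inner product $\langle S_0^{-1}\cdot,\cdot\rangle$. Indeed, $\Pi G=D\Lambda^T$ is block upper triangular. So $h$ has the least norm among harmonic polynomials with its leading part.

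This norm is equivalent to that of $H^{1/2}(\Gamma)$, and hence, on harmonic functions, to that of $H^1(O)$. Comparing $h$ with $\re(\bar a\,t_l)$ and using (\ref{Cheb}) gives $\|P'\|_{L^2(O)}\le Cl^{1/2}\rho^l$. By (\ref{Nik}) and (\ref{BW}),
\[
|P'(z)|\le Cl^{3/2}\big(\rho e^{\mathcal G(z)}\big)^{l-1}.
\]

Let $\mu$ be the equilibrium measure of $O$. For $|z|\ge1$ we have $\rho e^{\mathcal G}=|w|$, where
\[
w(z)=z\exp\int\log(1-\zeta/z)\,d\mu(\zeta)=z\big(1+O(z^{-2})\big).
\]
The term of order $z^{-1}$ is absent because $\mu$ has barycenter $0$. Thus
\[
\frac{P'(z)}{l\,z^{l-1}}=\Big(\frac wz\Big)^{l-1}B_l(z),
\]
where $B_l$ is holomorphic for $1\le|z|\le\infty$, $|B_l|\le Cl^{1/2}$ and $B_l(\infty)=\bar a$.

The coefficient of $z^{-r}$ in $(w/z)^{l-1}$ is a polynomial in $l$ of degree at most $r/2$. The coefficients of $B_l$ are $O(l^{1/2})$, and its constant term has modulus one. Comparing coefficients of $z^{-s}$ gives
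\[
\frac{l-s}{l}\,|a_{l-s}|\le C\big(l^{s/2}+l^{(s-1)/2}\,l^{1/2}\big).
\]
Since $a$ was arbitrary, $\Pi_{l,l-s}=O(l^{s/2})$. \qed

\end{document}
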